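\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Special Lagrangian vanishing cycles]{An elementary construction of special Lagrangian vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short construction of rigid special Lagrangian 3-spheres in the threefolds produced by conifold transitions, as in a theorem of Collins-Gukov-Picard-Yau. The spheres come from a holomorphic change of coordinates, and no elliptic equation is solved. The Fu-Li-Yau metric is adjusted by an explicit local term which preserves its class and its estimates. We also show that, without an adjustment, these estimates do not imply that the spheres exist.
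\end{abstract}

\maketitle

\section{Introduction}

Calabi-Yau threefolds come in many topological types, and Reid \cite{Reid}, building on work of Clemens and R.~Friedman (see \cite{Clemens,Friedman}), suggested that they are all connected through singular ones. The basic step is a conifold transition $Y \rightarrow \underline{Y} \rightsquigarrow X_t$. Disjoint rational curves in $Y$ are contracted to nodes, and the nodes are then smoothed, each leaving behind a 3-sphere called its vanishing cycle.

The manifolds $X_t$ need not be K\"ahler, but much of the geometry of $Y$ survives. They carry balanced metrics, by work of Fu-Li-Yau \cite{FLY}, and their tangent bundles carry Hermitian-Yang-Mills connections \cite{CPY}. The main theorem of Collins-Gukov-Picard-Yau \cite{CGPY} adds to this list that the vanishing cycles can be perturbed to rigid special Lagrangian spheres. Our purpose is to obtain such spheres by elementary means.

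The Fu-Li-Yau construction depends on several choices, and its output enters \cite{CGPY} only through three properties, recalled as (P1)--(P3) in \S\ref{sec:FLY}. The metrics are balanced, they converge away from the nodes, and near the nodes they agree with the Candelas-de la Ossa metrics up to an error of order $|t|^{2/3}$. We call any family of metrics with these properties a \emph{Fu-Li-Yau family}.

\begin{thm}\label{thm:main}
Consider a conifold transition $Y \rightarrow \underline{Y} \rightsquigarrow X_t$ starting from a simply connected compact K\"ahler Calabi-Yau threefold. Let $\Omega_t$ be a holomorphic volume form on $X_t$, and $L_t \subset X_t$ the vanishing cycle of a node $p$. There are a Fu-Li-Yau family $\omega_t$ and $\epsilon>0$ such that, for $0<|t|<\epsilon$, some perturbation $\tilde L_t \cong S^3$ of $L_t$ is a rigid special Lagrangian. In particular, for an angle $\theta_t$,
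\[
\omega_t|_{\tilde L_t}=0, \qquad (\Im e^{-i\theta_t}\Omega_t)|_{\tilde L_t}=0, \qquad d\omega_t^2=0.
\]
Moreover, given any Fu-Li-Yau family $\omega_t^\circ$, such as the one constructed in \cite{FLY}, we can take
\[
\omega_t^2=(\omega_t^\circ)^2+\ddb\beta_t,
\]
where the $(1,1)$-form $\beta_t$ is supported in the neighborhood $\{\|z\|^2<4|t|\}$ of $L_t$.
\end{thm}

Here $z$ denotes the standard coordinates at the node, and the words ``perturbation'' and ``rigid'' are made precise in \S\ref{sec:global}.

The proof treats the two special Lagrangian equations separately. A biholomorphism $F$, independent of $t$, turns every $\Omega_t$ into a constant multiple of the model volume form, so $\tilde L_t=F(L_t)$ has constant phase. A pointwise formula for $\beta_t$ then makes $\tilde L_t$ Lagrangian. Rigidity follows from the Bochner formula on the round sphere. This replaces the weighted H\"older estimates, the blow-up argument on $X_t$, the contraction mapping and the regularity theory of \cite{CGPY}, which is the only earlier treatment known to us.

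We should say exactly how the statements compare. Theorem~\ref{thm:main} implies \cite[Theorem 5.1]{CGPY}, the version of the main theorem in the body of that paper, where the metric is one of the unknowns. It also gives every conclusion of \cite[Theorem 1.1]{CGPY}, but for a suitably chosen Fu-Li-Yau family. It does \emph{not} assert that one may take $\beta_t=0$, as is done in \cite{CGPY}. For a general Fu-Li-Yau family that assertion is false.

\begin{thm}\label{thm:no}
In the setting of Theorem~\ref{thm:main}, there is a Fu-Li-Yau family $\omega_t'$, agreeing with $\omega_t$ to infinite order in $|t|$, such that for all small $t\neq0$ no small perturbation of $L_t$ is special Lagrangian for $(\omega_t',\Omega_t)$.
\end{thm}

Thus no argument based on (P1)--(P3) can avoid choosing the metric. For a fixed non-closed $\omega_t$ the equations are overdetermined, and the fixed point argument of \cite{CGPY} solves only a weaker system (Remark~\ref{rk:gap}). In Proposition~\ref{prop:fixed} we solve that weaker system for every Fu-Li-Yau family, with no adjustment, and deduce a necessary and sufficient condition for a special Lagrangian perturbation to exist. We do not decide whether the particular unadjusted metrics of \cite{FLY} satisfy this condition.

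Several ingredients are known. The map $F$ is given by Vey's isochore Morse lemma \cite{Vey}, which we reprove by averaging and Moser's method \cite{Moser} because we need its quadratic term. Changing $\omega^2$ by $\ddb$-exact forms is the gluing device of \cite{FLY}, and the linearized equations are those of McLean \cite{McLean}. The weaker system is, up to the choice of metric on $S^3$, the perturbed special Lagrangian system of B.~Friedman \cite{BFriedman}; see \cite{DS,Windes} for related equations. The paper \cite{BFriedman} also notes that torsion enlarges the target of the linearized operator, and it varies the metric by extending 2-forms from a totally real submanifold, as we do. For special Lagrangian vanishing cycles in K\"ahler threefolds, see \cite{Chan,HeinSun}.

Section~\ref{sec:slag} fixes definitions, and Section~\ref{sec:conifold} recalls the geometry of the transition and normalizes the volume form. Theorem~\ref{thm:main} is proved in Section~\ref{sec:spheres}. Section~\ref{sec:metric}, which is not needed for that proof, contains Theorem~\ref{thm:no} and the case of a fixed metric.

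\section{Special Lagrangians in balanced threefolds}\label{sec:slag}

\subsection{Definitions}\label{sec:defn}
Let $M$ be a complex threefold with hermitian metric $\omega$ and holomorphic volume form $\Omega$. Following Harvey-Lawson \cite{HL}, a real 3-dimensional submanifold $L$ is \emph{special Lagrangian} if, for some constant $\theta$,
\[
\omega|_L=0, \qquad (\Im e^{-i\theta}\Omega)|_L=0.
\]
Throughout, $|_L$ denotes the pullback of a form to $L$. The condition is unaffected by multiplying $\Omega$ by a nonzero constant, or $\omega$ by a positive function.

The metric is \emph{balanced} if $d\omega^2=0$. In that case $\tilde\omega=|\Omega|_\omega^{-2}\omega$ satisfies $|\Omega|_{\tilde\omega}\tilde\omega^2=\omega^2$, so it solves the conformally balanced equation $d(|\Omega|_{\tilde\omega}\tilde\omega^2)=0$ and has the same special Lagrangians. This is how Theorem~\ref{thm:main} yields \cite[Theorem 5.1]{CGPY}.

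\subsection{Linear algebra}
We use two standard pointwise facts in complex dimension three.
\begin{itemize}
\item[(A)] Wedge product with a positive $(1,1)$-form is an isomorphism from real $(1,1)$-forms to real $(2,2)$-forms.
\item[(B)] The map $\omega\mapsto\omega^2$ is a diffeomorphism from positive $(1,1)$-forms onto the open cone of positive $(2,2)$-forms.
\end{itemize}
The first is the Lefschetz isomorphism. The second was observed by Michelsohn \cite{Michelsohn}: in coordinates, the map sends a positive hermitian matrix to a constant multiple of its cofactor matrix.

\section{Geometry of conifold transitions}\label{sec:conifold}

\subsection{The local model}
On $\C^4$ we write $z\cdot w=\sum z_jw_j$, $q(z)=z\cdot z$, $\|z\|^2=z\cdot\bar z$ and $dz=dz_1\wedge\dots\wedge dz_4$. Let $V_t=\{q=t\}$. For each $t\neq0$ we fix a square root of $t$ and set
\[
S_t:V_1\rightarrow V_t, \qquad S_t(z)=t^{1/2}z.
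\]
The unit sphere $S^3\subset\R^4$ lies in $V_1$, and the vanishing cycle is $L_t=S_t(S^3)$. If $z=x+iy$, then on $V_1$ we have
\begin{equation}\label{eq:xy}
|x|^2-|y|^2=1, \qquad x\cdot y=0, \qquad \|z\|^2=1+2|y|^2,
\end{equation}
and $S^3=\{y=0\}$.

The Candelas-de la Ossa metrics \cite{CdlO} on $V_t$ are given by
\[
S_t^*\omega_{co,t}=|t|^{2/3}\omega_{co}, \qquad \omega_{co}=\ddb\,\psi(\|z\|^2),
\]
for a certain smooth function $\psi$ on $[1,\infty)$ with $\psi'(1)>0$. We scale $\psi$ so that $\psi'(1)=\frac12$. Since $\omega_{co}=d\big(\psi'(\|z\|^2)(x\cdot dy-y\cdot dx)\big)$, the relations \eqref{eq:xy} give
\begin{equation}\label{eq:co}
\omega_{co}=-d(\kappa\; y\cdot dx), \qquad \kappa=2\psi'(1+2|y|^2)=1+O(|y|^2).
\end{equation}
The model volume form on $V_1$ is
\begin{equation}\label{eq:mod}
\Omega_{mod}|_z(w_1,w_2,w_3)=\det(z,w_1,w_2,w_3).
\end{equation}
It is characterized by $dq\wedge\Omega_{mod}=2\,dz$ along $V_1$, and it restricts to the round volume form of $S^3$.

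For tensors or maps $T_t$ on a fixed compact subset of $V_1$, the notation $T_t=O(|t|^m)$ means that $\|T_t\|_{C^k}\leq C_k|t|^m$ for \emph{every} $k$, with $C_k$ independent of $t$.

\subsection{The global family}\label{sec:global}
Our setting is that of \cite{CGPY}. The map $Y\rightarrow\underline Y$ contracts disjoint $(-1,-1)$-curves to nodes and is biholomorphic elsewhere. The smoothing is a proper holomorphic map $\pi:\mathcal X\rightarrow\Delta$ onto a disc, with connected fibers $X_t$ and $X_0=\underline Y$. It is a submersion away from the nodes, and near each node $\mathcal X$ is identified with a ball in $\C^4$ on which $\pi=q$. For $t\neq0$ the fiber $X_t$ has a holomorphic volume form $\Omega_t$, unique up to a constant.

A \emph{$\delta$-perturbation} of $L_t$ is a sphere $S_t(f(S^3))$, where $f:S^3\rightarrow V_1$ is an embedding within $\delta$ of the inclusion in the $C^1$ norm. The sphere $\tilde L_t$ of Theorem~\ref{thm:main} will be a real analytic $C|t|^{1/2}$-perturbation. It will be \emph{rigid} in two senses: it has no nonzero infinitesimal deformations, and it is the only special Lagrangian $\delta$-perturbation of $L_t$, for a constant $\delta>0$ independent of $t$. The small perturbations in Theorem~\ref{thm:no} are the $\delta$-perturbations for this same $\delta$.

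\subsubsection{Balanced metrics}\label{sec:FLY}
A \emph{Fu-Li-Yau family} consists of hermitian metrics $\omega_t$ on $X_t$, for small $t\neq0$, with the following properties. We write $g_t$ and $g_{co,t}$ for the associated Riemannian metrics.
\begin{itemize}
\item[(P1)] $d\omega_t^2=0$.
\item[(P2)] On compact subsets of $\mathcal X$ avoiding the nodes, the metrics are uniformly bounded in every $C^k$ norm. As $t\rightarrow0$ they converge there to a balanced metric on the regular part of $X_0$, which near each node is a multiple of the cone metric $\ddb\|z\|^{4/3}$.
\item[(P3)] On a fixed neighborhood of each node there are constants $\lambda,C_k>0$ with
\[
|\nabla^k_{g_{co,t}}(g_t-\lambda g_{co,t})|_{g_{co,t}}\leq C_k|t|^{2/3}\|z\|^{-2k/3}, \qquad k\geq0.
\]
\end{itemize}
The metrics constructed in \cite{FLY} form such a family. The estimate (P3) is \cite[Lemma 6.6]{CPY}, which rests on \cite{FLY,Chuan}. This is the same input as in \cite{CGPY}, and we use nothing else about these metrics. By scaling, on a region $\{\|z\|^2\leq R|t|\}$ with $R$ fixed, (P3) is equivalent to
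\begin{equation}\label{eq:scaled}
\lambda^{-1}|t|^{-2/3}S_t^*\omega_t=\omega_{co}+O(|t|^{2/3}) \quad\text{on } V_1\cap\{\|z\|^2\leq R\}.
\end{equation}

\subsubsection{Volume forms}
Near the node, a single holomorphic function describes all the forms $\Omega_t$.

\begin{lem}\label{lem:h}
There is a holomorphic function $h$ near $0\in\C^4$, with $h(0)=1$, such that after each $\Omega_t$ is multiplied by a nonzero constant,
\begin{equation}\label{eq:h}
dq\wedge\Omega_t=h\,dz
\end{equation}
holds along $V_t$ near $p$ for all small $t\neq0$.
\end{lem}

\begin{proof}
Let $K$ be the canonical bundle of the smooth fourfold $\mathcal X$. For $t\neq0$, the section $d\pi\wedge\Omega_t$ trivializes $K|_{X_t}$. In the same way, the volume form of $Y$ trivializes $K|_{X_0}$ away from the nodes. A node is a normal singularity, so this section and its inverse extend, and $K|_{X_0}$ is trivial too. The fibers are compact, connected and reduced, so $h^0(X_t,K|_{X_t})=1$ for all $t$.

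Grauert's base change theorem \cite{Grauert} (see \cite[\S I.8]{BHPV}) says that if a line bundle on a proper flat family over a disc has constant $h^0$ on the fibers, then every section over a fiber extends to a neighborhood of that fiber. Hence there is a nowhere vanishing holomorphic 4-form $\Theta$ near $X_0$. For small $t\neq0$, its restriction to the compact manifold $X_t$ is a nonzero constant multiple of $d\pi\wedge\Omega_t$. Write $\Theta=h\,dz$ near $p$ and scale so that $h(0)=1$.
\end{proof}

\subsection{A normal form for the volume form}
Define $a\in\C^4$ by $h(z)=1+3\,a\cdot z+O(\|z\|^2)$, and consider the holomorphic vector field
\[
Q(z)=q(z)\,a-(a\cdot z)\,z.
\]
The next statement is Vey's lemma \cite{Vey}, with the quadratic term specified.

\begin{lem}\label{lem:vey}
There are a biholomorphism $F$ between neighborhoods of $0\in\C^4$ and a holomorphic function $c$ of one variable, with $c(0)=1$, such that
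\[
q\circ F=q, \qquad F^*(h\,dz)=c(q)\,dz, \qquad F(z)=z+Q(z)+O(\|z\|^3).
\]
\end{lem}

\begin{proof}
We have $dq(Q)=0$ and $\dv Q=-3\,a\cdot z$. So the time-one flow of $Q$ preserves $q$, equals $z+Q(z)+O(\|z\|^3)$, and pulls $h\,dz$ back to $(1+O(\|z\|^2))\,dz$. Composing with this flow reduces the lemma to the case $a=0$.

Let $h_0(z)=\int_{SO(4)}h(gz)\,dg$ be the average of $h$ for the Haar probability measure. Its homogeneous Taylor polynomials are rotation invariant on $\R^4$, hence are multiples of powers of $q$. Thus $h_0=c(q)$ with $c(0)=1$. Choose a bounded measurable map $g\mapsto A_g\in\mathfrak{so}(4)$ with $e^{A_g}=g$, and define a holomorphic vector field on a small ball by
\[
\xi(z)=\int_{SO(4)}\int_0^1\big(h(e^{sA_g}z)-1\big)\,A_gz\;ds\,dg.
\]
Each field $A_gz$ annihilates $q$ and is divergence free, so the integrand has divergence $\frac{d}{ds}h(e^{sA_g}z)$. Since $h-1=O(\|z\|^2)$, we find
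\[
dq(\xi)=0, \qquad \dv\xi=h_0-h, \qquad \xi=O(\|z\|^3).
\]
For $s\in[0,1]$ put $h_s=h_0+s(h-h_0)$, and let $G_s$ be the flow of the time-dependent field $\xi/h_s$ near $0$. Then $G_s$ preserves $q$, equals $z+O(\|z\|^3)$, and satisfies
\[
\frac{d}{ds}G_s^*(h_s\,dz)=G_s^*\big((\dv\xi+h-h_0)\,dz\big)=0.
\]
We take $F=G_1$.
\end{proof}

\section{Construction of the spheres}\label{sec:spheres}

In this section we prove Theorem~\ref{thm:main} with
\[
\tilde L_t=F(L_t).
\]
The parameter $t\neq0$ is always assumed small.

\subsection{Rescaling}
We work on the fixed compact set $W=V_1\cap\{\|z\|\leq2\}$, using the holomorphic embeddings
\[
\Phi_t=F\circ S_t:W\rightarrow X_t, \qquad \Phi_t(S^3)=\tilde L_t.
\]
By Lemma~\ref{lem:vey} and the Cauchy estimates, $\Phi_t=S_t\circ F_t$, where
\begin{equation}\label{eq:Ft}
F_t(z)=t^{-1/2}F(t^{1/2}z)=z+t^{1/2}Q(z)+O(|t|).
\end{equation}
In particular $\tilde L_t$ is a $C|t|^{1/2}$-perturbation of $L_t$. To a Fu-Li-Yau family $\omega_t$ we associate the metrics
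\[
\sigma_t=\lambda^{-1}|t|^{-2/3}\Phi_t^*\omega_t
\]
on $W$. The metrics $\sigma_t^\circ$ and $\sigma_t'$ are obtained from $\omega_t^\circ$ and $\omega_t'$ in the same way.

\begin{lem}\label{lem:approx}
The form $\Phi_t^*\Omega_t$ is a nonzero constant multiple of $\Omega_{mod}$. For every Fu-Li-Yau family,
\[
\sigma_t=\omega_{co}+O(|t|^{1/2}), \qquad \sigma_t|_{S^3}=O(|t|^{2/3}).
\]
\end{lem}

\begin{proof}
Pulling back \eqref{eq:h} by $z\mapsto F(t^{1/2}z)$ gives $t\,dq\wedge\Phi_t^*\Omega_t=t^2c(t)\,dz$ along $V_1$. Hence $\Phi_t^*\Omega_t=\frac12\,t\,c(t)\,\Omega_{mod}$.

By \eqref{eq:scaled}, $\sigma_t=F_t^*\omega_{co}+O(|t|^{2/3})$, and the first estimate follows from \eqref{eq:Ft}. For the second, let $b=\Im(t^{1/2}a)\in\R^4$. For $u\in S^3$, the real and imaginary parts of $F_t(u)$ are
\[
x=u+O(|t|^{1/2}), \qquad y=b-(b\cdot u)\,u+O(|t|).
\]
As $u\cdot du=0$, the form $\kappa\,y\cdot dx$ pulls back to $d(b\cdot u)+O(|t|)$ on $S^3$. So $(F_t^*\omega_{co})|_{S^3}=O(|t|)$ by \eqref{eq:co}.
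\end{proof}

\subsection{Adjusting the metric}
Since $\Omega_{mod}$ is real on $S^3$, the sphere $\tilde L_t$ already has constant phase. It remains to remove the error $\sigma_t|_{S^3}$, which is exactly of the size that (P3) tolerates.

\begin{lem}\label{lem:adjust}
Let $\omega_t$ be a Fu-Li-Yau family, and let $\tau_t=O(|t|^m)$ be real 2-forms on $S^3$, where $m\geq2/3$. There are real $(1,1)$-forms $\beta_t$ supported in $\{\|z\|^2<4|t|\}$ such that $(\omega_t')^2=\omega_t^2+\ddb\beta_t$ defines a Fu-Li-Yau family with
\[
\sigma_t'|_{S^3}=\sigma_t|_{S^3}+\tau_t, \qquad \sigma_t'=\sigma_t+O(|t|^m).
\]
\end{lem}

\begin{proof}
Let $\Pi:W\rightarrow S^3$ be the retraction $\Pi(x+iy)=x/|x|$, let $J$ be the complex structure, and set
\[
\gamma=\Pi^*\tau_t+(\Pi^*\tau_t)(J\,\cdot,J\,\cdot).
\]
This is a real $(1,1)$-form. Since $d\Pi$ kills $J(TS^3)$, we have $\gamma|_{S^3}=\tau_t$.

The function $\varphi=\|z\|^2-1$ satisfies $\ddb\varphi>0$. By (A), there is a unique real $(1,1)$-form $\eta$ on $W$ with
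\[
\ddb\varphi\wedge\eta=(\sigma_t+\gamma)^2-\sigma_t^2.
\]
Both $\gamma$ and $\eta$ are $O(|t|^m)$. Fix a cutoff function $\chi$ equal to $1$ near $S^3$ and supported in $\{\|z\|\leq3/2\}$. By (B), the equation
\begin{equation}\label{eq:new}
(\sigma_t')^2=\sigma_t^2+\ddb(\chi\,\varphi\,\eta)
\end{equation}
defines, for small $t$, a hermitian metric $\sigma_t'=\sigma_t+O(|t|^m)$.

By \eqref{eq:xy} we have $\varphi=2|y|^2$, so $\varphi$ and $d\varphi$ vanish at every point of $S^3$. At such a point, \eqref{eq:new} reads
\[
(\sigma_t')^2=\sigma_t^2+\ddb\varphi\wedge\eta=(\sigma_t+\gamma)^2.
\]
As $\sigma_t+\gamma>0$, it follows from (B) that $\sigma_t'=\sigma_t+\gamma$ there. Thus $\sigma_t'|_{S^3}=\sigma_t|_{S^3}+\tau_t$.

Finally, define $\beta_t$ by $\Phi_t^*\beta_t=\lambda^2|t|^{4/3}\chi\varphi\eta$ and extend it by zero. By \eqref{eq:Ft} it has the stated support, and the metric $\omega_t'$ corresponds to $\sigma_t'$. Property (P1) holds because $\ddb\beta_t$ is closed. The maps $F_t$ are close to the identity in every $C^k$ norm, so the left-hand side of \eqref{eq:scaled} changes by $(F_t^{-1})^*(\sigma_t'-\sigma_t)=O(|t|^m)$, and (P3) is preserved. So is (P2), since the change is controlled by (P3) and its support shrinks to $p$.
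\end{proof}

\subsection{Rigidity}\label{sec:rigid}
On $S^3$, the operations $\star$, $\flat$, $\nabla$, $\dv$ refer to the round metric. By \eqref{eq:xy}, the map $(u,v)\mapsto\sqrt{1+|v|^2}\,u+iv$ is a diffeomorphism from $TS^3$ to $V_1$. Every sphere $C^1$-close to $S^3$ is therefore the image of a map
\[
f_v(u)=\sqrt{1+|v(u)|^2}\;u+i\,v(u)
\]
for a unique $C^1$-small vector field $v$ on $S^3$. For a 2-form $\sigma$ on $W$, set
\[
\F_\sigma(v)=\big(f_v^*\sigma,\ \star f_v^*\Im\Omega_{mod}\big).
\]
By Stokes' theorem, $\int_{S^3}f_v^*\Omega_{mod}=\mathrm{Vol}(S^3)$, so the only possible angles for $f_v(S^3)$ are $\theta\in\pi\mathbb Z$. By Lemma~\ref{lem:approx}, the sphere $\Phi_t(f_v(S^3))$ is thus special Lagrangian for $(\omega_t,\Omega_t)$ if and only if $\F_{\sigma_t}(v)=0$.

\begin{lem}\label{lem:unique}
There is $\delta_0\in(0,1)$ with the following property. Suppose that $\|\sigma-\omega_{co}\|_{C^1(W)}$, $\|v\|_{C^1}$ and $\|w\|_{C^1}$ are at most $\delta_0$. Then the linearization of $\F_\sigma$ at $v$ is injective. If moreover
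\[
\F_\sigma(v)-\F_\sigma(w)=(\star d\rho,0)
\]
for some $C^1$ function $\rho$, then $v=w$.
\end{lem}

\begin{proof}
To first order in $v$, the form $\kappa\,y\cdot dx$ pulls back under $f_v$ to $v^\flat$, and the determinant \eqref{eq:mod} pulls back to $(1+i\dv v)$ times the volume form. So the linearization of $\F_{\omega_{co}}$ at $0$ is McLean's operator
\[
De=(-de^\flat,\ \dv e).
\]
The Ricci tensor of $S^3$ is twice the metric, and the Bochner formula gives
\begin{equation}\label{eq:bochner}
\|De\|_{L^2}^2=\|\nabla e\|_{L^2}^2+2\|e\|_{L^2}^2.
\end{equation}
By approximation, this holds for all $C^1$ vector fields $e$.

The value of $\F_\sigma(v)$ at a point is a function of the values of $v$ and $\nabla v$ there, and the derivative of this function involves only $\sigma$ and its first derivatives. Hence the linearization $D_v$ of $\F_\sigma$ at $v$ satisfies $|D_ve-De|\leq C\delta_0(|e|+|\nabla e|)$ pointwise, where $C$ depends only on the model. By \eqref{eq:bochner}, we can fix $\delta_0$ so that
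\begin{equation}\label{eq:half}
\|D_ve-De\|_{L^2}\leq\tfrac12\|De\|_{L^2} \quad\text{whenever } \|v\|_{C^1}\leq\delta_0.
\end{equation}
Together with \eqref{eq:bochner}, this shows that $D_v$ is injective.

Now take $e=v-w$. Integrating \eqref{eq:half} along the segment from $w$ to $v$ gives
\[
\|(\star d\rho,0)-De\|_{L^2}\leq\tfrac12\|De\|_{L^2}.
\]
The two terms on the left are orthogonal, because $\int_{S^3}d\rho\wedge de^\flat=0$. Therefore $De=0$, and $e=0$ by \eqref{eq:bochner}.
\end{proof}

Using \eqref{eq:Ft}, we fix $\delta>0$ such that, for small $t$, every $\delta$-perturbation of $L_t$ has the form $\Phi_t(f_v(S^3))$ with $\|v\|_{C^1}\leq\delta_0$. By Lemma~\ref{lem:approx}, every Fu-Li-Yau family has $\|\sigma_t-\omega_{co}\|_{C^1(W)}\leq\delta_0$ for small $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega_t^\circ$ be a Fu-Li-Yau family. By Lemma~\ref{lem:approx}, we may apply Lemma~\ref{lem:adjust} to it with $\tau_t=-\sigma_t^\circ|_{S^3}$ and $m=2/3$. We obtain a Fu-Li-Yau family $\omega_t$ of the required form with $\sigma_t|_{S^3}=0$. Then $\F_{\sigma_t}(0)=0$, so $\tilde L_t$ is special Lagrangian. By Lemma~\ref{lem:unique} with $w=0$ and $\rho=0$, it has no nonzero infinitesimal deformations and is the only special Lagrangian $\delta$-perturbation of $L_t$.
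\end{proof}

\begin{rk}
The adjustments at different nodes have disjoint supports, so one Fu-Li-Yau family serves for all the vanishing cycles at once.
\end{rk}

\section{Dependence on the metric}\label{sec:metric}

The equation $\F_\sigma(v)=0$ imposes four conditions on three unknown functions. When $\sigma$ is closed, the identity $d(f_v^*\sigma)=0$ makes up the difference. In general there is no such identity, and a coexact error cannot be removed by moving the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $\omega_t$ be the family of Theorem~\ref{thm:main}, and let $\rho_t=e^{-1/|t|}u_1$, where $u_1$ is the first coordinate function on $S^3$. Apply Lemma~\ref{lem:adjust} with $\tau_t=\star d\rho_t$. The construction there does not depend on $m$, so the resulting Fu-Li-Yau family satisfies $\sigma_t'=\sigma_t+O(|t|^m)$ for every $m$. Also,
\[
\F_{\sigma_t'}(0)=(\star d\rho_t,0)\neq0.
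\]
A special Lagrangian $\delta$-perturbation would give a field $w$ with $\|w\|_{C^1}\leq\delta_0$ and $\F_{\sigma_t'}(w)=0$. Lemma~\ref{lem:unique} with $v=0$ would then force $w=0$, a contradiction.
\end{proof}

If the metric may not be adjusted, the following remains true. It applies in particular to the metrics of \cite{FLY}.

\begin{prop}\label{prop:fixed}
Let $\omega_t$ be any Fu-Li-Yau family, and let $0<\alpha<1$. For small $t$ there are a vector field $v_t$ and a function $\rho_t$ on $S^3$, with $C^{1,\alpha}$ norms at most $C|t|^{1/2}$, such that
\begin{equation}\label{eq:psl}
\F_{\sigma_t}(v_t)=(\star d\rho_t,0).
\end{equation}
No $\delta$-perturbation of $L_t$ other than $\Sigma_t=\Phi_t(f_{v_t}(S^3))$ is special Lagrangian. The sphere $\Sigma_t$ is special Lagrangian if and only if $(d\omega_t)|_{\Sigma_t}=0$, and in that case it is smooth and rigid.
\end{prop}

\begin{proof}
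Consider the map $(\sigma,v,\rho)\mapsto\F_\sigma(v)-(\star d\rho,0)$, where $\sigma$ is a $C^3$ 2-form on $W$, $v$ and $\rho$ are of class $C^{1,\alpha}$, and $\int_{S^3}\rho=0$. Its values are pairs consisting of a $C^{0,\alpha}$ 2-form and a $C^{0,\alpha}$ function, and the function has mean zero by Stokes' theorem. It is a $C^1$ map of Banach spaces near $(\omega_{co},0,0)$, and it vanishes at that point. Its derivative there with respect to $(v,\rho)$ is
\[
(v,\rho)\mapsto(-dv^\flat-\star d\rho,\ \dv v).
\]
Since $b_1(S^3)=b_2(S^3)=0$, Hodge theory and the Schauder estimates show that this is an isomorphism onto the space of such pairs. The implicit function theorem and Lemma~\ref{lem:approx} give \eqref{eq:psl} with the stated bound.

If $\F_{\sigma_t}(w)=0$ and $\|w\|_{C^1}\leq\delta_0$, then $w=v_t$ by Lemma~\ref{lem:unique}. Next, \eqref{eq:psl} implies $f_{v_t}^*d\sigma_t=d\star d\rho_t$ in the sense of distributions. Thus $(d\omega_t)|_{\Sigma_t}=0$ exactly when $\rho_t$ is harmonic, hence constant, and this is equivalent to $\F_{\sigma_t}(v_t)=0$. In that case $\Sigma_t$ is calibrated for a conformal multiple of $g_t$ \cite{HL}. It is then smooth, because $C^{1,\alpha}$ minimal submanifolds are smooth \cite{Morrey}, and it is rigid by Lemma~\ref{lem:unique}.
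\end{proof}

\begin{rk}\label{rk:gap}
The function $\rho_t$ is implicit in \cite[\S5]{CGPY}. The nonlinear operator there is defined on 1-forms, and its 2-form component lies in $d\Lambda^1\oplus d^\dagger\Lambda^3$ \cite[Lemma 5.3]{CGPY}. The iteration applies $(d+d^\dagger)^{-1}$, so it returns the sum of a 1-form and a 3-form $\nu$. For the linearization to be close to $d+d^\dagger$ on such sums, as the contraction estimate requires, the term $d^\dagger\nu$ must be added to the operator. A fixed point then satisfies $\omega_t|_{S^3}=d^\dagger\nu$, which is an equation of the form \eqref{eq:psl}. If $\omega_t$ is closed near the sphere, this forces $d^\dagger\nu=0$. Theorem~\ref{thm:no} shows that (P1)--(P3) do not.
\end{rk}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CdlO} P. Candelas and X. de la Ossa, \emph{Comments on conifolds}, Nuclear Phys. B 342 (1990), 246--268.

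\bibitem{Chan} Y.-M. Chan, \emph{Simultaneous desingularizations of Calabi-Yau and special Lagrangian 3-folds with conical singularities I}, Ann. Global Anal. Geom. 35 (2009).

\bibitem{Chuan} M.-T. Chuan, \emph{Existence of Hermitian-Yang-Mills metrics under conifold transitions}, Comm. Anal. Geom. 20 (2012); arXiv:1012.3107.

\bibitem{Clemens} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.

\bibitem{CGPY} T. C. Collins, S. Gukov, S. Picard and S.-T. Yau, \emph{Special Lagrangian cycles and Calabi-Yau transitions}, Comm. Math. Phys. 401 (2023); arXiv:2111.10355. Our numbering and comments refer to the arXiv text.

\bibitem{CPY} T. C. Collins, S. Picard and S.-T. Yau, \emph{Stability of the tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024); arXiv:2102.11170.

\bibitem{DS} S. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011), 1--41.

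\bibitem{BFriedman} B. Friedman, \emph{Generic special Lagrangian moduli spaces of a non-K\"ahler Calabi-Yau threefold}, arXiv:2510.12735.

\bibitem{Friedman} R. Friedman, \emph{On threefolds with trivial canonical bundle}, Proc. Sympos. Pure Math. 53 (1991), 103--134.

\bibitem{FLY} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi-Yau threefolds}, J. Differential Geom. 90 (2012), 81--129.

\bibitem{Grauert} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960), 5--64.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{HeinSun} H.-J. Hein and S. Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES 126 (2017), 73--130.

\bibitem{McLean} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998), 705--747.

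\bibitem{Michelsohn} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.

\bibitem{Morrey} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Reid} M. Reid, \emph{The moduli space of 3-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. 278 (1987), 329--334.

\bibitem{Vey} J. Vey, \emph{Sur le lemme de Morse}, Invent. Math. 40 (1977), 1--9.

\bibitem{Windes} E. A. Windes, \emph{Transversality for perturbed special Lagrangian submanifolds}, preprint, 2024.

\end{thebibliography}

\end{document}
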